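\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\tG}{\tilde G}
\newcommand{\tL}{\tilde L}
\newcommand{\cF}{\mathcal F}
\newcommand{\G}{\Gamma}
\newcommand{\ph}{\varphi}
\newcommand{\thet}{\vartheta}
\newcommand{\al}{\alpha}
\newcommand{\dd}{\partial}

\begin{document}

\title{Lorentzian Fundamental Domains by Minimisation in a Slab}
\author{Claude}
\date{Autonomous unpublished manuscript}

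\begin{abstract}
Let $\G$ be a discrete subgroup of finite level in $\widetilde{\SU}(1,1)$ whose image in $\PSU(1,1)$ has a fixed point of order greater than the level. Pratoussevitch constructed a fundamental domain for $\G$ with totally geodesic faces, which is a compact polyhedron if $\G$ is co-compact. We give a short, self-contained proof of this result. The domain is obtained by minimising one linear function over those points of each orbit that lie in a fixed slab. The function is proper on the slab, and this one fact gives both local finiteness and compactness.
\end{abstract}

\maketitle

\section{Introduction}

Let $\tG=\widetilde{\SU}(1,1)$ be the universal cover of $\PSU(1,1)$. It acts on the unit disk, and its Killing form makes it a Lorentz manifold of constant curvature. The \emph{level} of a discrete subgroup $\G\subset\tG$ is the index of $\G\cap Z$ in the centre $Z$ of $\tG$.

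Throughout, $\G$ has finite level $k$, and $u$ is a point of the disk whose stabiliser in the image of $\G$ in $\PSU(1,1)$ has finite order $p>k$. We let $\G$ act on $\tG$ from the left. The quotient is a Lorentz space form, compare R.S.~Kulkarni and F.~Raymond \cite{KR}.

A.~Pratoussevitch \cite{Pr07} associated to $\G$ and $u$ a four-dimensional polyhedron $P$, a union of infinitely many prisms. She proved that the faces of $P$ project to fundamental domains in $\tG$ (Theorem~A), and that they are compact polyhedra when $\G$ is co-compact (Theorem~B). The purpose of this paper is a simpler proof of both theorems, for the same domains and under the same hypotheses.

The construction for level $1$ goes back to Th.~Fischer \cite{Fi}, see also \cite{BKNRS}. Interest in higher levels comes from singularity theory, where the compact quotients occur as links of quasi-homogeneous Gorenstein surface singularities \cite{Do,BPR}. The proof in \cite{Pr07} is given in more detail, and extended to certain two-sided actions, in \cite{Pr11}. It begins with an estimate for the position of each prism, from which two local finiteness lemmas are derived. That the faces cover is shown by a local analysis of $\dd P$ and a dimension argument. Further arguments locate each face on its prism and establish compactness.

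We replace these steps by one observation. The polyhedron $P$ is the sublevel set of a minimum of maxima. The maxima are explicit, and what is left is the function
\[
  m(a)=\min\{\ph(b)\mid b\in\G a\cap S\},
\]
where $S$ is a slab and $\ph$ is a linear coordinate which is positive and proper on $S\cap\tG$. All that we then need about $\G$ is that it meets compact sets in finite sets. No estimate in the disk is required, and no result of the papers above is used.

The construction and the coordinates are those of \cite{Pr07}. So is the description of $\dd P$ as a graph over $\tG$: our $1/m$ is the section called $s_P$ in \cite{Pr11}, where the section for a single prism is also written out. Optimising a height over the part of an orbit that lies in a strip is the classical way to find the fundamental domain of the modular group \cite[Ch.~VII, \S1]{Se}. Our contribution is to put the Lorentzian construction into this form and to derive the theorems from it.

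Section~\ref{analogues} explains the idea in dimension one. Section~\ref{prelim} fixes notation, and section~\ref{elements} introduces the slab and the function $m$. Theorems A and B are stated and proved in section~\ref{results}. Sections \ref{examples} and \ref{remarks} contain examples and remarks. The proof is contained entirely in sections \ref{prelim}--\ref{results}.

\section{Low-Dimensional Analogues}
\label{analogues}

We recast the two model cases of \cite[\S2]{Pr07} in terms of functions. On the unit circle, the linear form defining the tangent line at the parameter $t_0$ restricts to $\cos(t-t_0)$. Given equally spaced points $t_j$, the tile around $t_0$ is the set where this function is the \emph{largest} of the functions $\cos(t-t_j)$. On a branch of the hyperbola the form restricts to $\cosh(t-t_0)$, and the tile is the set where it is the \emph{smallest}. Only finitely many $t_j$ compete near any point, because $\cosh$ is proper.

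On $\tG$ the corresponding function is $\sqrt{1+|z|^2}\,\cos\al$. It behaves like the first model in the variable $\al$ and like the second in $z$. We deal with the first behaviour by confining $\al$ to an interval. After that only the second remains.

\section{Preliminaries}
\label{prelim}

Equip $\CC^2$ with the real bilinear form $\langle(z,w),(z',w')\rangle=\re(z\bar z'-w\bar w')$. Sending a matrix to its second column identifies $\SU(1,1)$ with the quadric $G=\{|w|^2-|z|^2=1\}$. Left multiplication becomes the linear action on $\CC^2$, which preserves the form. The form induces the Lorentz metric on $G$, up to a constant factor.

The cone $L=\{|z|<|w|\}$ over $G$ has the universal covering
\[
  \pi:\tL=\{(z,\al,r)\in\CC\times\RR\times\RR_+\mid |z|<r\}\to L,
  \qquad \pi(z,\al,r)=(z,re^{i\al}).
\]
Here $\tG$ is the subset $r^2=1+|z|^2$, with global coordinates $(z,\al)$ and unit element $e=(0,0,1)$. The dilations $\lambda(z,\al,r)=(\lambda z,\al,\lambda r)$, $\lambda>0$, identify $\tL$ with $\RR_+\times\tG$. Let $s:\tL\to\tG$ be the projection. The group $\tG$ acts freely on $\tL$ by $g(\lambda a)=\lambda(ga)$. We call a function $f$ on $\tL$ \emph{homogeneous} if $f(\lambda a)=\lambda f(a)$.

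For $g\in\tG$ define continuous homogeneous functions on $\tL$ by
\[
  \ph(z,\al,r)=r\cos\bigl(\min\{|\al|,\tfrac\pi2\}\bigr),
  \qquad \ph_g(a)=\ph(g^{-1}a),
\]
and put $U_g=\{\ph_g>0\}$. On $U_e=\{|\al|<\pi/2\}$ the map $\pi$ is injective and $\ph=\re w$. Translating by $g$, we see that $\pi$ embeds $U_g$ as an open subset of $\CC^2$, and that
\begin{equation}
\label{linear}
  \ph_g(a)=-\langle\pi(g),\pi(a)\rangle\qquad\text{for }a\in U_g.
\end{equation}
The lifted tangent space and half-spaces of \cite{Pr07} are
\[
  E_g=\{\ph_g=1\},\qquad H_g=\{\ph_g\le1\},\qquad I_g=\{\ph_g\ge1\}.
\]
By homogeneity, $\dd H_g=E_g$.

\begin{lem}
\label{wall}
For $g\ne h$ the set $W_{g,h}=\{a\in\tG\mid\ph_g(a)=\ph_h(a)>0\}$ is contained in a totally geodesic surface of $\tG$.
\end{lem}

\begin{proof}
Suppose that $a\in W_{g,h}$. Then $g^{-1}a$ and $h^{-1}a$ are distinct points of $U_e$, so their images under $\pi$ are distinct. Hence $v=\pi(g)-\pi(h)\ne0$. By \eqref{linear} we have $\pi(W_{g,h})\subset G\cap v^\perp$, and the section of $G$ by a linear hyperplane is a totally geodesic surface.
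\end{proof}

\section{The Elements of the Construction}
\label{elements}

After a conjugation we may take $u=0$. The stabiliser of $0$ in $\tG$ is the line of elements $(0,t,1)$, and $Z$ is given by $t\in\pi\ZZ$. The stabiliser $\G_u$ contains $\G\cap Z$ with index $p$. It is therefore generated by $d=(0,-\thet,1)$, where $\thet=\pi k/p<\pi$, and
\[
  d\cdot(z,\al,r)=(ze^{i\thet},\al-\thet,r).
\]
For $x$ in the orbit $\G(u)$ let $T(x)=\{g\in\G\mid g(u)=x\}$. The prisms and the polyhedron of \cite{Pr07} are
\[
  Q_x=\bigcap_{g\in T(x)}H_g,\qquad P=\bigcup_{x\in\G(u)}Q_x.
\]
We study them by means of the functions and the slab
\[
  q_x=\max_{g\in T(x)}\ph_g,\qquad m=\inf_{x\in\G(u)}q_x,\qquad
  S=\{(z,\al,r)\in\tL\mid|\al|\le\thet/2\}.
\]
The powers of $d$ fix $r$ and shift $\al$ by the multiples of $\thet$. So $\ph_{d^n}(z,\al,r)$ is largest when $|\al+n\thet|\le\thet/2$, that is, when $(z,\al,r)\in d^nS$, and
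\[
  q_u(z,\al,r)=r\cos\bigl(\dist(\al,\thet\ZZ)\bigr).
\]
Since $q_{g(u)}(a)=q_u(g^{-1}a)$, every $q_x$ is continuous, positive and homogeneous, and
\begin{equation}
\label{slab}
  \tL=\bigcup_{g\in T(x)}gS,\qquad q_x=\ph_g\ \text{ on }gS\ \text{ for }g\in T(x).
\end{equation}

On $S$ we have $|z|<r\le\ph/\cos(\thet/2)$. Hence for every $R>0$ the set
\[
  S_R=\{a\in S\cap\tG\mid\ph(a)\le R\}
\]
is compact.

\begin{lem}
\label{finite}
Let $K\subset\tL$ be compact and $R>0$. Only finitely many $g\in\G$ satisfy $\ph_g(a)\le R$ for some $a\in K\cap gS$.
\end{lem}

\begin{proof}
By homogeneity we may replace $K$ by $s(K)$, at the cost of enlarging $R$. Then $g^{-1}a\in S_R$. So $g$ lies in the compact set $K\cdot S_R^{-1}$, which contains only finitely many elements of the discrete subgroup $\G$.
\end{proof}

\begin{prop}
\label{gauge}
On every compact set, $m$ is the minimum of finitely many of the functions $q_x$. The function $m$ is continuous, positive, homogeneous and $\G$-invariant, and
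\begin{equation}
\label{min}
  m(a)=\min\{\ph_g(a)\mid g\in\G,\ a\in gS\},\qquad \dd P=\{m=1\}.
\end{equation}
\end{prop}

\begin{proof}
Let $K$ be compact and let $R$ be the maximum of $q_u$ on $K$. Then $m\le R$ on $K$. By \eqref{slab} and Lemma~\ref{finite}, only finitely many $q_x$ take a value $\le R$ on $K$. This proves the first claim, and with it continuity, positivity and homogeneity. Invariance holds because $\G$ permutes the $q_x$. The formula for $m$ follows from \eqref{slab}. Finally, $Q_x=\{q_x\le1\}$ and the infimum is attained, so $P=\{m\le1\}$. As $m$ is continuous and homogeneous, $\dd P=\{m=1\}$.
\end{proof}

\section{The Main Results}
\label{results}

A \emph{fundamental domain} is a set $F$, equal to the closure of its interior, whose translates cover the space and satisfy $\Int F\cap gF=\emptyset$ for $g\ne e$. For $g\in\G$ put
\[
  F_g=\Cl\Int(\dd H_g\cap\dd P),\qquad \cF_g=s(F_g),
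\]
where closure and interior are taken in $\dd P$.

\begin{thmA}
\leavevmode
\begin{enumerate}[\rm(i)]
\item The set $\dd P$ is $\G$-invariant, and $s:\dd P\to\tG$ is a $\G$-equivariant homeomorphism.
\item Each $F_g$ is a fundamental domain for $\G$ on $\dd P$, and each $\cF_g$ is a fundamental domain for $\G$ on $\tG$.
\item The families $(F_g)_{g\in\G}$ and $(\cF_g)_{g\in\G}$ are locally finite.
\item If $g\ne h$, then $\cF_g\cap\cF_h$ is contained in a totally geodesic surface of $\tG$.
\end{enumerate}
\end{thmA}

\begin{proof}
Part (i) follows from Proposition~\ref{gauge}; the inverse map is $a\mapsto a/m(a)$. It is therefore enough to prove the other parts in $\tG$. Put
\[
  D_g=s(E_g\cap\dd P)=\{a\in\tG\mid\ph_g(a)=m(a)\},\qquad C_g=D_g\cap gS.
\]
Then $\cF_g=\Cl\Int D_g=g\cF_e$. The sets $C_g$ are closed, and they cover $\tG$ by \eqref{min}. They form a locally finite family by Lemma~\ref{finite}, since $m$ is bounded on compact sets.

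For $g\ne h$ we have $D_g\cap D_h\subset W_{g,h}$. By Lemma~\ref{wall} the countably many sets $W_{g,h}$ have measure zero, so the complement $\Omega$ of their union is dense. A point of $\Omega\cap D_g$ lies outside the closed set $\bigcup_{h\ne g}C_h$, and hence in the interior of $C_g$. Thus
\[
  \Cl\Int D_g\subset\Cl(\Omega\cap D_g)\subset\Cl\Int C_g\subset\Cl\Int D_g,
\]
which gives
\begin{equation}
\label{cell}
  \cF_g=\Cl(\Omega\cap D_g)=\Cl\Int C_g\subset C_g.
\end{equation}
Parts (iii) and (iv) follow at once. The union of the $\cF_g$ is closed by (iii) and contains $\Omega$, so it is all of $\tG$. For $h\ne g$ the open set $\Int\cF_g\subset D_g$ misses $\Omega\cap D_h$, so it misses the closure $\cF_h$. This proves (ii).
\end{proof}

\begin{thmB}
If $\G$ is co-compact, then $F_g$ is a compact polyhedron. More precisely, it is a finite union of compact sets of the form
\[
  (E_g\cap H_{gd}\cap H_{gd^{-1}})\cap I_{g_1}\cap\dots\cap I_{g_n},\qquad g_i\in\G,
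\]
each of which is mapped homeomorphically by $\pi$ onto a convex polytope.
\end{thmB}

\begin{rem}
In \cite{Pr07} the pieces are called intersections of half-spaces $I_a$. A non-empty intersection of such sets contains a ray, so the intersections are meant to be formed inside the face $E_g\cap Q_{g(u)}$ of the prism, as in Proposition~6 there and in \cite[Theorem~2]{BP}. This face is the set in parentheses. See also section~\ref{examples}.
\end{rem}

\begin{proof}
We may take $g=e$. On $E_e$ the conditions $\ph_{d^{\pm1}}\le\ph$ say that $|\al\pm\thet|\ge|\al|$. Hence
\[
  B:=E_e\cap S=E_e\cap H_d\cap H_{d^{-1}}.
\]
On $B$ we have $m\le q_u=1$. Let $C=B\cap\dd P=\{a\in B\mid m(a)\ge1\}$, so that $s(C)=C_e$. The invariant continuous function $m$ is bounded on $\tG$, say by $R$. So $C_e\subset S_R$, and $C_e$ and $C$ are compact. By \eqref{cell} we have $F_e=\Cl\Int C$. Closure and interior may be taken in $E_e$ here, because $s$ embeds both $E_e$ and $\dd P$ as open subsets of $\tG$.

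Choose a compact neighbourhood $V$ of $C$ in $B$. By Proposition~\ref{gauge} we can write $m=\min(q_{x_1},\dots,q_{x_n})$ on $V$. The set $\{q_x\ge1\}$ is the union of the $I_g$ with $g\in T(x)$. This union is locally finite, since $I_{d^j}\subset\{|\al+j\thet|<\pi/2\}$. Therefore $C$ is the union of finitely many non-empty sets $V\cap\Delta$, where
\[
  \Delta=B\cap I_{g_1}\cap\dots\cap I_{g_n},\qquad g_i\in T(x_i).
\]

It remains to remove $V$. For such a $\Delta$ consider the convex set
\[
  \Delta'=\bigl\{b=(z,w)\in\CC^2\bigm|\re w=1,\ |\im w|\le\tan\tfrac\thet2,\ \langle\pi(g_i),b\rangle\le-1\text{ for all }i\bigr\}.
\]
By \eqref{linear} we have $\Delta=U\cap\pi^{-1}(\Delta')$, where $U=U_e\cap U_{g_1}\cap\dots\cap U_{g_n}$. So $\pi$ embeds $\Delta$ as an open subset of $\Delta'$. The set $V\cap\Delta$ is compact. It is also open in $\Delta$, because it lies in $C$ and hence in the interior of $V$ in $B$. As $\Delta'$ is connected, $\pi(V\cap\Delta)=\Delta'$. Consequently $\Delta=V\cap\Delta$, and $\pi$ maps this compact set homeomorphically onto $\Delta'$.

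Thus $C$ is a finite union of compact convex polytopes $\Delta$ in $E_e$, and $F_e=\Cl\Int C$ is the union of the three-dimensional ones.
\end{proof}

Radial projection carries a plane in an affine tangent space of $G$ into a linear hyperplane. So in the co-compact case $\cF_g$ is a compact polyhedron with totally geodesic faces.

\section{Examples}
\label{examples}

If $\G=\G_u$, then $m=q_u$. In this case $F_e=B$, and $\cF_e$ is the whole slab $S\cap\tG$.

For every $\G$, the domain $F_e$ keeps part of the boundary of the slab. Let $c=\cos(\thet/2)$ and $a_0=(0,\thet/2,1/c)\in B$. If $g\in\G\setminus\G_u$, then the $r$-coordinate of $g$ exceeds $1$, so that of $g^{-1}a_0$ exceeds $1/c$. As $q_u\ge cr$, we get $q_x(a_0)>1$ for all $x\ne u$. Hence $F_e$ agrees with $B$ near $a_0$, and it has a top face given by $\im w\le\tan(\thet/2)$.

No half-space $I_a$ with $a\in\tG$ induces this inequality on an open part of $E_e$. Indeed, the $z$-coordinate of $a$ would have to vanish, so that $-\langle\pi(a),\pi(e)\rangle\le1$, whereas $e$ satisfies the inequality strictly. So the half-spaces $H_{gd^{\pm1}}$ cannot be left out of Theorem~B.

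\section{Concluding Remarks}
\label{remarks}

\begin{enumerate}[1)]
\item
By \eqref{min} and \eqref{cell}, the domain can be defined without mentioning prisms:
\[
  \cF_e=\Cl\Int\{a\in S\cap\tG\mid\ph(a)\le\ph(b)\text{ for all }b\in\G a\cap S\}.
\]
For the modular group the roles of $S$ and $\ph$ are played by the strip $|\re\tau|\le1/2$ and the function $1/\im\tau$.
\item
The hypothesis $p>k$ is exactly the condition that $\ph$ be positive on $S$. If it fails, then $q_u$ has zeros and $Q_u$ contains entire rays. The projection $\dd P\to\tG$ is then not surjective, so the hypothesis is necessary for Theorem~A.
\end{enumerate}

\end{document}
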